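\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}
\title{Classical and quantum communication with a drifting reference
  frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We find the optimal rates of communication between parties whose
  reference frames differ by an unknown rotation that diffuses, with
  variance $t$ per transmitted qubit.  For slow drift the quantum
  capacity is $1-\kappa\sqrt t$ to leading order, with an explicit
  constant $\kappa\approx2.96$, while the classical capacity is
  $1-\Theta(t^{2/3})$.  The exponent $2/3$ requires entanglement:
  separable codewords lose a rate of order at least $\sqrt t$.
\end{abstract}
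\maketitle

Two parties need not align their apparatus in order to exchange
information.  Bartlett, Rudolph and Spekkens~\cite{BRS03} showed that
if every qubit sent from Alice to Bob undergoes the same unknown
rotation, then decoherence-free subspaces and
subsystems~\cite{Zan97,Kni00} carry asymptotically one bit, or one
logical qubit, per transmitted qubit.  Later work treated other
symmetry groups, bounded reference tokens and efficient
encoders~\cite{BRS07,BRST09,Sko12}.

The limit in this result requires the rotation to stay fixed over an
arbitrarily long transmission.  Real frames drift; the polarization
axes of an optical fibre, for instance, perform a random
walk~\cite{Cze16}.  Any nonzero drift eventually makes the rotations
of distant qubits independent, and the question becomes how much of
the unit rate survives.

The closest earlier work is that of Demkowicz-Dobrza\'nski, Kolenderski
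and Banaszek~\cite{DKB07}.  Following a two-qubit
analysis~\cite{Bal04}, they introduced the SU(2) diffusion model used
below, derived its action on any number of qubits, and evaluated its
Holevo and coherent information for three.  To our knowledge, its
capacities for long transmissions have remained undetermined.
Capacity formulas for dephasing with memory~\cite{DAr07} use the fact
that all errors commute.  Results on low-noise memoryless
channels~\cite{Led18,Low26} do not apply either, since the noise is
not weak on the blocks that matter.

In this letter, we obtain matching achievability and converse bounds
for slow drift.  With $t$ the drift per qubit, the classical and
quantum capacities are
\begin{align}
  C(t)&=1-\Theta(t^{2/3})\,,\\
  Q(t)&=1-\kappa\sqrt t+O(t^{1/2+\gamma})\,,
\end{align}
for some $\gamma>0$, where $\kappa$ is the integral in
Eq.~(\ref{eq:kappa}).  The converses allow arbitrary codes of
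arbitrary length.  The unit rates of~\cite{BRS03} are thus stable
under drift.  However, the classical and quantum overheads, which for
a static frame differ by a factor of two, now obey different power
laws.

In our scenario Alice sends $M$ qubits, the $k$th of which undergoes
$\Omega_k\in{\rm SU}(2)$.  Here $\Omega_0$ is Haar distributed and
$\Omega_k=\omega_k\Omega_{k-1}$.  The steps $\omega_k$ are independent,
and their law $\mu_t$ has the heat-kernel density
$\sum_j(2j+1)e^{-j(j+1)t/2}\chi_j$, where $\chi_j$ is the spin-$j$
character.  Neither party knows the $\Omega_k$, so the channel is
\begin{equation}
  \mathcal{E}_M(\rho)=\E\,[U\rho U^\dag]\,,\qquad
  U=\Omega_1\otimes\cdots\otimes\Omega_M\,.
\end{equation}
The case $t=0$ is the channel of~\cite{BRS03}.  We define $C(t)$ and
$Q(t)$ as the suprema of the rates, in bits or qubits per transmitted
qubit, attainable with vanishing error as $M\to\infty$.  We use the
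standard coding theorems and converses in terms of the Holevo quantity
and the coherent information~\cite{Wil17}.  Entropies are in nats, $t$
is small, $c$ denotes positive constants, and $\tau$ is the completely
mixed state.  On $N$ qubits we write $D(\rho)=N\ln2-S(\rho)$.

Two lemmas serve both problems.  The first removes the memory.  Let
$\Lambda_N$ be the channel on $N$ qubits with $\Omega_0=\Id$ and steps
\begin{equation}
  \omega_k=\exp(-i\sqrt{t'}\,\xi_k\cdot\sigma/2)\,,\qquad
  t'=\frac{t}{1+t/12}\,,
\end{equation}
where the $\xi_k\in\mathbb{R}^3$ are independent standard Gaussians.

\textbf{Lemma 1:} For $2\le N\le1/t$, the rates $C(t)$ and $Q(t)$ are
within $O(N^{-1}\ln N)$ of the corresponding capacities of the
memoryless channel $\Lambda_N$, divided by $N$.

\textbf{Proof:} Let $\Lambda'$ be the $N$-qubit channel with
$\Omega_0=\Id$ and steps of law $\mu_t$, and let $\mathcal{T}$ average
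over collective rotations of $N$ qubits.  Because $\mu_t$ is invariant
under conjugation,
$\mathcal{T}^{\otimes m}\circ\mathcal{E}_{mN}
=(\mathcal{T}\circ\Lambda')^{\otimes m}$.  Bob can apply $\mathcal{T}$
himself, so the capacities of $\mathcal{T}\circ\Lambda'$ are
achievable.  The map $\mathcal{T}$ is unital and has at most
$\sum_j(2j+1)^2\le(N+1)^3$ Kraus operators.  Hence
$\mathcal{T}^{\otimes m}$ changes any Holevo quantity or coherent
information by at most $3m\ln(N+1)$.  Applying this to
$\mathcal{E}_{mN}$ and to $\Lambda'^{\otimes m}$ proves the claim with
$\Lambda'$ in place of $\Lambda_N$.

Let $\mathcal{N}_t$ be the centred Gaussian law on $\mathbb{R}^3$ with
variance $t$ per axis.  Then $\mu_t$ is the image of the signed measure
$e^{t/8}\sinc(|\theta|/2)\,\mathcal{N}_t({\rm d}\theta)$ under
$\theta\mapsto e^{-i\theta\cdot\sigma/2}$, since both integrate
$\chi_j$ to $(2j+1)e^{-j(j+1)t/2}$.  As
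$\sinc(r/2)=e^{-r^2/24}+O(r^4)$, this signed measure is within
$O(t^2)$ of $\mathcal{N}_{t'}$ in total variation.  So $\Lambda'$ and
$\Lambda_N$ are at diamond distance $\epsilon=O(Nt^2)$.  By
Ref.~\cite{Leu09}, their capacities differ by at most $8\epsilon N$
plus four times the binary entropy of $\epsilon$, which is $O(1)$.
\hfill$\Box$\medskip

Replacing $t'$ by $t$ affects none of our claims, and we do so in
$\Lambda_N$ from now on.  Given an orthonormal basis $\{o_i\}$ of
$\mathbb{R}^N$, we use the noise coordinates
$\xi_{ia}=\sum_lo_i(l)\xi_l^a$, with $a=x,y,z$, and the generators
$G_{ia}=iU^\dag\partial U/\partial\xi_{ia}$.  Put
$J_l=\frac12\sum_{k\ge l}\sigma_k$.  Differentiation gives
\begin{align}
  G_{ia}&=\sqrt t\sum_lo_i(l)J_l^a+\delta G_{ia}\,,\label{eq:G}\\
  \delta G_{ia}&=\sqrt t\sum_lo_i(l)\,[(R_l-\Id)J_l]^a\,,\nonumber
\end{align}
where $R_l$ is the average over $u\in[0,1]$ of the $3\times3$ rotation
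matrix of $e^{-iu\sqrt t\,\xi_l\cdot\sigma/2}\,\Omega_{l-1}$.  Since
$\E\Tr\Omega_l/2=1-O(lt)$, we have $\E\|R_l-\Id\|^2=O(Nt)$.
Orthonormality of the $o_i$ then gives, in any state,
\begin{equation}
  \label{eq:leak}
  \sum_{i,a}\E\langle\delta G_{ia}^2\rangle
  \le O(Nt^2)\sum_{l,a}\langle(J_l^a)^2\rangle\,.
\end{equation}
The same bound holds with variances on both sides.

The second lemma bounds the entropy that the drift creates; see
\cite{Gor24} for related bounds in terms of Fisher information.  With
$\nu=\sqrt{x+1/4}$, define
\begin{equation}
  H(x)=(\nu+\tfrac12)\ln(\nu+\tfrac12)-(\nu-\tfrac12)\ln(\nu-\tfrac12)\,.
\end{equation}
This function is increasing and concave with $H(0)=0$, and hence
subadditive.  It is $O(x\ln(2/x))$ for $x\le1$ and $O(\ln2x)$ for
$x\ge1$.  An oscillator with $[q,p]=i$ has entropy at most
$H(\langle q^2\rangle\langle p^2\rangle-\frac14)$, because Gaussian
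states maximize entropy at fixed second moments.

\textbf{Lemma 2:} For any pure state $\psi$ of the $N$ qubits and a
reference system,
\begin{equation}
  S(\Lambda_N(\psi))\le\sum_{i,a}H(\E\Var_\psi G_{ia})\,.
\end{equation}

\textbf{Proof:} The left side is the mutual information between $\xi$
and the output $\Psi(\xi)=U\psi$.  The coordinates of $\xi$ are
independent, so by the chain rule it is at most the sum of the
informations about each coordinate given all the others.  Fix the
others, and choose the phase of $\Psi$ along the remaining coordinate
$\zeta$ so that $\langle\Psi|\partial_\zeta\Psi\rangle=0$.  Then
$\|\partial_\zeta\Psi\|^2=\Var_\psi G_{ia}$.  The mixture over $\zeta$
is purified by the wavefunction
$(2\pi)^{-1/4}e^{-\zeta^2/4}\Psi(\zeta)$, whose oscillator has
$\langle q^2\rangle=1$ and
$\langle p^2\rangle=\frac14+\E_\zeta\Var_\psi G_{ia}$.  Apply the
oscillator bound, and use concavity to average over the other
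coordinates.  \hfill$\Box$\medskip

We begin with classical communication, where the exponents have a
simple interpretation.  Over $\lambda$ qubits the frame turns through
a squared angle of order $t\lambda$.  The spin of these qubits has
variance of order $\lambda$ in a product state, so the turn becomes
noticeable at $\lambda\sim t^{-1/2}$.  Entanglement can reduce the
variance to order $\sqrt\lambda$ at no cost in rate, which postpones
this to $\lambda\sim t^{-2/3}$.

\textbf{Proposition 1:} There are constants $c_1,c_2,c_3>0$ such that,
for small $t$:
(i) $C(t)\ge1-c_1t^{2/3}$;
(ii) at any rate above $1-c_2t^{2/3}$, the probability of correct
decoding decays exponentially in $M$;
(iii) for fully separable codewords, it does so at any rate above
$1-c_3\sqrt t$.

\textbf{Proof of (i):} Let $N$ be a power of two of order $t^{-3/4}$,
and let $J_\Delta$ be the total spin of an interval $\Delta$ of qubits.
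We construct an ensemble of pure states as follows.  Start from a
uniformly random computational basis state.  For
$\lambda=1,2,4,\ldots,N$ in increasing order, for each dyadic interval
$\Delta$ of length $\lambda$, and for each axis $a$ in turn, measure
$J_\Delta^a$ with the Kraus operators
\begin{equation}
  (2\pi\sqrt\lambda)^{-1/4}
  \exp[-(J_\Delta^a-r)^2/4\sqrt\lambda]\,,\quad r\in\mathbb{R}\,.
\end{equation}
Call the final state $\psi_y$, where $y$ lists the initial state and
all outcomes.

Averaged over its outcome, each measurement rotates $\Delta$ about the
axis $a$ by a Gaussian angle of variance $1/(4\sqrt\lambda)$.  The
average state is therefore always $\tau$.  Just after $J_\Delta^a$ is
measured, $(J_\Delta^a-r)^2$ has mean $\sqrt\lambda$.  Every later
measurement acts on an interval that contains $\Delta$ or is disjoint
from it.  Averaged over their outcomes, the later measurements replace
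$J_\Delta$ by $RJ_\Delta$, where $R$ is an independent random rotation.
Summing a geometric series gives $\E\|R-\Id\|^2=O(\lambda^{-1/2})$.
Since $\Tr\tau J_\Delta^2=3\lambda/4$, the final mean of
$(J_\Delta^a-r)^2$ is still $O(\sqrt\lambda)$.  Hence
\begin{equation}
  \label{eq:narrow}
  \E_y\Var_{\psi_y}J_\Delta^a=O(\sqrt{|\Delta|})\,.
\end{equation}
This extends to all intervals, because $(\E_y\Var_{\psi_y})^{1/2}$ is a
seminorm and any interval is a disjoint union of dyadic ones, at most
two of each length.

Take $\{o_i\}$ to be the Haar wavelet basis.  It has at most
$2N/\lambda$ vectors supported on a dyadic interval of length
$\lambda$, with entries $\pm\lambda^{-1/2}$ there.  Each sums to zero
or is supported on all $N$ qubits.  In either case the $J_l$ in the
first term of Eq.~(\ref{eq:G}) can be cut off at the end of the
support.  By Eq.~(\ref{eq:narrow}), that term has mean variance
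$O(t\lambda^{3/2})$.  By Eq.~(\ref{eq:leak}), the mean variances of the
$\delta G_{ia}$ sum to $O(t^2N^{5/2})$.  Lemma~2 now gives
\begin{multline}
  \E_yS(\Lambda_N(\psi_y))\le
  \sum_{\lambda}\frac{6N}{\lambda}H\big(O(t\lambda^{3/2})\big)\\
  +3N\,H\big(O(t^2N^{3/2})\big)\,.
\end{multline}
The summands decay geometrically on both sides of $\lambda=t^{-2/3}$,
and the last term is $O(1)$, so the total is $O(Nt^{2/3})$.  The
average output is $\tau$, so the Holevo quantity is at least
$N\ln2-O(Nt^{2/3})$.  Lemma~1 proves (i).

\textbf{Proof of (ii):} We work directly with $\mathcal{E}_M$.  Padding
if necessary, divide the qubits into $m$ blocks of length $n$.  For
$0\le k\le n$ let $f_k=\alpha\sin(\pi k/n)$, with $\alpha\le1$, and
define
\begin{gather}
  u_k^0=\Id\,,\quad u_k^1=e^{if_k\sigma^x}\,,\quad
  u_k^2=e^{if_k\sigma^y}\,,\nonumber\\
  u_k^3=u_k^{1\dag}u_k^{2\dag}u_k^1u_k^2\,,\qquad
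  U_\zeta=u_1^\zeta\otimes\cdots\otimes u_n^\zeta\,.
\end{gather}
Give each block an independent uniform label $\zeta\in\{0,1,2,3\}$.
At the $k$th qubit of the block, define $\Omega'$ by
$\Omega=u_k^\zeta\Omega'$.

Since $u_0^\zeta=u_n^\zeta=\Id$, the pairs consisting of a block's
label and its steps of $\Omega'$ are independent across blocks.  Given
$\zeta$, the steps are independent, and each has the law $\mu_t$
translated through an angle $\vartheta=O(\alpha/n)$.  By Girsanov's
theorem~\cite{Rev99}, such a translate has relative entropy at most
$\vartheta^2/2t$ with respect to $\mu_t$.  So $\Omega'$ contains at
most $O(\alpha^2/nt)$ nats about each label.

Choose $\alpha=n^{-1/4}$ and $n=\lceil At^{-2/3}\rceil$, with $A$ a
large constant.  Call a block \emph{good} if the posterior law $\pi$ of
its label given $\Omega'$ satisfies $\pi_\zeta\ge1/8$ for all $\zeta$.
By the Pinsker and Markov inequalities, blocks are independently good
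with probability at least $1/2$.  Conditioned on $\Omega'$, the channel
is a fixed product unitary followed by $\mathcal{D}$, the tensor
product over blocks of the maps
$\rho\mapsto\sum_\zeta\pi_\zeta U_\zeta\rho U_\zeta^\dag$.  We absorb
the unitary into the codewords.

We bound the outputs of $\mathcal{D}$ using two copies of the system,
in the spirit of the partial-transpose bound of~\cite{Mon13}.  On one
block let $\hat U_\zeta=U_\zeta\otimes U_\zeta^\dag$ and
$\mathcal{K}=\sum_\zeta\pi_\zeta\hat U_\zeta$.  The choice of $U_3$
gives the exact identity
\begin{equation}
  \hat U_1\hat U_2\hat U_1^\dag\hat U_2^\dag\hat U_3=w\otimes\Id\,,
  \qquad w=U_1U_2U_1^\dag U_2^\dag U_3\,.
\end{equation}
For any vector $\Phi$, telescoping and the Cauchy--Schwarz inequality
give
\begin{equation}
  \|(w\otimes\Id-\Id)\Phi\|^2
  \le9\sum_\zeta\|(\hat U_\zeta-\Id)\Phi\|^2\,.
\end{equation}
We also have
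$\|\mathcal{K}\Phi\|^2=\|\Phi\|^2-\sum_{\zeta<\zeta'}
\pi_\zeta\pi_{\zeta'}\|(\hat U_\zeta-\hat U_{\zeta'})\Phi\|^2$.
On a good block it follows that
\begin{equation}
  \mathcal{K}^\dag\mathcal{K}\le\Xi\otimes\Id\,,\qquad
  \Xi=\Id-\tfrac1{576}(w-\Id)^\dag(w-\Id)\,.
\end{equation}
The $k$th tensor factor of $w$ is
$\exp[-4if_k^2\sigma^z+O(f_k^3)]$, whose normalized trace is
$1-8f_k^4+O(f_k^5)$.  Thus $\Tr\tau w\to e^{-3}$ as $n\to\infty$, and
$\Tr\tau\Xi\le\theta:=575/576$.

Suppose that $g$ blocks are good, and let $\Xi_g$ act as $\Xi$ on each
of them and trivially elsewhere.  Let $\mathcal{K}_{\rm all}$ be the
tensor product of the $\mathcal{K}$ over all blocks.  For vectors
$\phi,\psi$ of norm at most one,
\begin{align}
  \langle\phi|\mathcal{D}(|\psi\rangle\langle\psi|)|\phi\rangle
  &=\langle\phi\otimes\psi|\mathcal{K}_{\rm all}|\psi\otimes\phi\rangle
  \nonumber\\
  &\le\langle\psi|\Xi_g|\psi\rangle^{1/2}\,.
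\end{align}
Let $P$ project onto the eigenvalues of $\Xi_g$ above $\theta^{2g/3}$.
By Markov's inequality, $\Tr P\le2^M\theta^{g/3}$.  Splitting $\psi$
into $P\psi$ and $(\Id-P)\psi$, we obtain
\begin{equation}
  \mathcal{D}(|\psi\rangle\langle\psi|)
  \le2\mathcal{D}(P)+2\theta^{g/3}\Id\,.
\end{equation}
We may assume that the codewords are pure.  Summing over the elements
of Bob's measurement, a code with $\mathcal{M}$ equiprobable messages
succeeds with probability at most
\begin{equation}
  \frac{4\cdot2^M}{\mathcal{M}}\,\E\,\theta^{g/3}
  \le\frac{4\cdot2^M}{\mathcal{M}}\,e^{-cM/n}\,.
\end{equation}
This proves (ii).

\textbf{Proof of (iii):} Take instead $\alpha=n^{-1/2}$ and
$n=\lceil At^{-1/2}\rceil$, so that blocks are again good with
probability at least $1/2$.  We may assume that the codewords are pure
product states.  For such a state on one block,
\begin{equation}
  |\langle U_1\rangle\langle U_2\rangle|^2
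  \le\exp\Big(-\sum_k\sin^2f_k\Big)\to e^{-1/2}\,,
\end{equation}
because each Bloch vector has
$\langle\sigma^x\rangle^2+\langle\sigma^y\rangle^2\le1$.  So the output
of a good block contains, each with weight at least $1/8$, two pure
states with overlap at most $1-c$.  Its largest eigenvalue is then at
most $1-c/8$.  The output is a product over blocks, so the success
probability is at most $2^M\,\E(1-c/8)^g/\mathcal{M}$, which proves
(iii).  \hfill$\Box$\medskip

Quantum communication cannot use the states of Eq.~(\ref{eq:narrow})
in the same way, since their superpositions must survive too.  The
drift weakly measures the long-wavelength modes of the spin density.
Alice can reduce this leakage by narrowing the distribution of a mode,
at a cost in input entropy.  For a mode measured with strength $s$ and
narrowed to variance $v$, the best compromise will turn out to be
\begin{equation}
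  F(s)=\min_{v>0}\big[\tfrac12(v-1-\ln v)+H(sv)\big]\,.
\end{equation}
The stationarity condition is
\begin{equation}
  \label{eq:stat}
  2sH'(sv)=1/v-1\,.
\end{equation}
If we write $sv=1/[4\sinh^2(\beta/2)]$, then
$H'(sv)=\beta\tanh(\beta/2)$, and Eq.~(\ref{eq:stat}) becomes
$v=1-\beta/\sinh\beta$.  Since $s$ then decreases strictly with
$\beta$, the minimizer is unique, and it satisfies
$c\min(1,s^{-1/2})\le v<1$.  Define
\begin{align}
  \kappa&=\frac{3}{2\pi\ln2}\int_0^\infty F(x^{-2})\,{\rm d}x
  \label{eq:kappa}\\
  &=\frac{3}{\pi\ln2}\int_0^\infty\sinh\tfrac\beta2\,
  \sqrt{1-\tfrac{\beta}{\sinh\beta}}\;
  \frac{\beta\coth\beta-1}{\sinh\beta}\,{\rm d}\beta\,.\nonumber
\end{align}
The second form follows from $F'(s)=(1-v)/2s$ and two integrations by
parts.  A hand quadrature gives $\kappa\approx2.96$; no proof depends
on this numerical value.

\textbf{Proposition 2:} There is a $\gamma>0$ such that
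$Q(t)=1-\kappa\sqrt t+O(t^{1/2+\gamma})$.

\textbf{Proof:} For a small fixed $\gamma>0$, set
\begin{equation}
  n=\lceil t^{-1/12}\rceil\,,\quad
  \ell=2\lceil t^{-5/12-\gamma}\rceil\,,\quad N=n\ell\,,
\end{equation}
and let $K=N\sqrt t$, which is of order $t^{-\gamma}$.  We write
$O^*(x)$ for $O(K^Ax)$, with an exponent $A$ independent of $\gamma$.
In particular $\ln(1/t)=O^*(1)$.  We take $\gamma$ so small that each
of the finitely many quantities $O^*(t^a)$ below with $a>0$ tends to
zero.  We shall show that the quantum capacity of $\Lambda_N$ is
$N-\kappa K+O(\ln K)$.  Lemma~1 then gives the claim, with $\gamma/2$
in place of $\gamma$.

We first define the modes.  Divide the qubits into $n'=N/d$ cells
$\Delta$ of length $d$, where $d$ will be $1$ or $\ell$.  The
$n'\times n'$ lower triangular matrix $L$ of ones has the singular
value decomposition $L\bar o_i=\lambda_ie_i$, where
\begin{equation}
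  \lambda_i^{-1}=2\sin\frac{(2i-1)\pi}{4n'+2}\,,\qquad
  e_i(\Delta)^2\le\frac2{n'}\,.
\end{equation}
(The $e_i$ are the sine eigenvectors of the tridiagonal matrix
$(LL^T)^{-1}$.)  Put $o_i(l)=\bar o_i(\Delta)/\sqrt d$ for
$l\in\Delta$, completing this set to a basis if $d=\ell$, and define
\begin{equation}
  X_{ia}=\frac2{\sqrt d}\sum_\Delta e_i(\Delta)J_\Delta^a\,,\qquad
  s_i=\frac{td^2\lambda_i^2}{4}\,.
\end{equation}
For all $i$ we have $t/16\le s_i=O(K^2/i^2)$.  For $i\le K^3$ we have
$s_i=[K/(2i-1)\pi]^2[1+O^*(1/n)]$.  The function $F$ is increasing and
satisfies $F\le H$ and $F(rs)\le rF(s)$ for $r\ge1$.  Comparing a
monotone sum with its integral therefore gives
\begin{equation}
  \label{eq:sum}
  3\sum_iF(s_i)=\kappa K\ln2+O(\ln K)\,,
\end{equation}
whether the sum runs over all $i$ or over $i\le K^3$.

We also need a moment bound.  For a unit vector
$\mathbf{a}\in\mathbb{R}^{3N}$, the operator
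$\mathbf{a}\cdot\sigma=\sum_ka_k\cdot\sigma_k$ is distributed under
$\tau$ as a weighted sum of independent signs, so
$\Tr\tau e^{(\mathbf{a}\cdot\sigma)^2/4}\le\sqrt2$.  The Gibbs
variational principle then gives, for any $\mathbf{a}$,
\begin{equation}
  \label{eq:moment}
  \Tr\rho(\mathbf{a}\cdot\sigma)^2\le[4D(\rho)+2]\,|\mathbf{a}|^2\,.
\end{equation}

For achievability we take $d=1$, so that
$G_{ia}=\sqrt{s_i}X_{ia}+\delta G_{ia}$.  Let $v_i$ be the minimizer
for $s_i$, and let $b_i=1/v_i-1$.  By Eq.~(\ref{eq:stat}),
$b_i=O(s_i\ln(1/t))$, so $b:=\sum_ib_i=O^*(1)$.  Alice's input is
\begin{equation}
  \rho\propto e^{-W}\,,\qquad W=\tfrac12\sum_{i,a}b_iX_{ia}^2\,.
\end{equation}
Its terms do not commute, but we claim that
$\mathcal{Z}=\Tr\tau e^{-W}$ obeys the nearly Gaussian bound
\begin{equation}
  \label{eq:Z}
  -\ln\mathcal{Z}\le\tfrac32\sum_i\ln(1+b_i)+O^*(t^{1/4})\,.
\end{equation}

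To prove this we use a Hubbard--Stratonovich representation.  Let
$B_{ia}(u)$, $0\le u\le1$, be independent standard Brownian motions.
Let $\Gamma(u)$ solve the Stratonovich equation
${\rm d}\Gamma=i\sum\sqrt{b_i}X_{ia}\Gamma\circ{\rm d}B_{ia}$ with
$\Gamma(0)=\Id$.  Then $\E\,\Gamma(1)=e^{-W}$.  Moreover $\Gamma$ is a
tensor product of SU(2) matrices, the $k$th being driven by
$z_k^a=\sum_i\sqrt{b_i}\,e_i(k)B_{ia}$.  This is a three-dimensional
Brownian motion with variance rate $m_k\le\bar m:=2b/N=O^*(t^{1/2})$.
Writing the $k$th matrix as $y_0+iy\cdot\sigma$, we find the It\^o
equation
\begin{equation}
  {\rm d}y=y_0\,{\rm d}z_k-{\rm d}z_k\times y
  -\tfrac32m_k\,y\,{\rm d}u\,.
\end{equation}

Put $\delta^2=T\bar m$, where $T$ is a large constant times $b+\ln N$.
Each component of $y$ has quadratic variation at most $\bar m$ and
drift $O(\bar m)$.  Until $|y|$ reaches $\delta$ we have
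$y_0=\sqrt{1-|y|^2}$, and $y-z_k$ has quadratic variation
$O(\delta^2\bar m)$ and drift $O(\delta\bar m)$.  A continuous
martingale with quadratic variation at most $r$ ever deviates from its
start by $x$ with probability at most $2e^{-x^2/2r}$~\cite{Rev99}.
Hence, outside an event of probability
$p_0=O(Ne^{-cT})\le e^{-3b/2}/N$, every $k$ has $\sup|y|<\delta$ and
$|y(1)-z_k(1)|=O(\delta^2)$.  In that case
$y_0(1)\ge\exp[-|z_k(1)|^2/2-O(\delta^3)]$.

Now $\mathcal{Z}$ is the mean of the product of the $N$ numbers
$y_0(1)$, and $\sum_k|z_k(1)|^2=\sum_{i,a}b_iB_{ia}(1)^2$.  Therefore
\begin{equation}
  \mathcal{Z}\ge e^{-O(N\delta^3)}
  \Big[\prod_i(1+b_i)^{-3/2}-p_0\Big]-p_0\,.
\end{equation}
The product is at least $e^{-3b/2}$ and $N\delta^3=O^*(t^{1/4})$, so
Eq.~(\ref{eq:Z}) follows.

Concavity and Eq.~(\ref{eq:stat}) give
$H(s_ix)\le H(s_iv_i)+b_i(x-v_i)/2$.  Combining this with
$D(\rho)+\langle W\rangle=-\ln\mathcal{Z}$ and Eq.~(\ref{eq:Z}), we get
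\begin{equation}
  \label{eq:ach}
  D(\rho)+\sum_{i,a}H(s_i\langle X_{ia}^2\rangle)
  \le3\sum_iF(s_i)+O^*(t^{1/4})\,.
\end{equation}
In particular $D(\rho)=O(K)$.  Equations (\ref{eq:leak}) and
(\ref{eq:moment}) then give
\begin{equation}
  \label{eq:leak2}
  \sum_{i,a}\E\langle\delta G_{ia}^2\rangle=O(KN^3t^2)=O^*(t^{1/2})\,.
\end{equation}
Apply Lemma~2 to a purification of $\rho$, using
$G_{ia}^2\le(1+\eta)s_iX_{ia}^2+(1+\eta^{-1})\delta G_{ia}^2$ with
$\eta=t^{1/4}$.  The entropy exchange is at most
\begin{equation}
  (1+\eta)\sum_{i,a}H(s_i\langle X_{ia}^2\rangle)
  +3N\,H\big(O^*(t^{1/4})/N\big)\,,
\end{equation}
and the last term is $O^*(t^{1/4})$.  As $\Lambda_N$ is unital, the
output entropy is at least $S(\rho)$.  By Eqs.~(\ref{eq:sum}) and
(\ref{eq:ach}), the coherent information is at least
$(N-\kappa K)\ln2-O(\ln K)$.

For the converse we must allow inputs entangled over many uses of
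$\Lambda_N$.  Let $B_r$ and $E_r$ be the output and environment of the
$r$th use, and let $Z_r$ be the outcome of a fixed measurement on
$B_r$.  The chain rule and data processing give
\begin{align}
  S(B_1\cdots B_m)&\le\sum_rS(B_r|Z_{<r})\,,\\
  S(E_1\cdots E_m)&\ge I(Z_1\cdots Z_m:E_1\cdots E_m)\nonumber\\
  &\ge\sum_rI(Z_r:E_r|Z_{<r})\,.
\end{align}
Conditioning on $Z_{<r}$ merely prepares some input to the $r$th use.
It therefore suffices to find one measurement such that, for every
single-use input $\rho$,
\begin{equation}
  \label{eq:goal}
  D(\Lambda_N(\rho))+I(Z:E)\ge\kappa K\ln2-O(\ln K)\,.
\end{equation}

We may assume that $D(\Lambda_N(\rho))=O(K)$.  By
Eq.~(\ref{eq:moment}), the output then satisfies
$\langle(\mathbf{a}\cdot\sigma)^2\rangle=O(K|\mathbf{a}|^2)$.  So does
the input.  Indeed, let the unit vector $\mathbf{a}$ maximize the input
second moment.  Then
$U^\dag(\mathbf{a}\cdot\sigma)U=\mathbf{a}'\cdot\sigma$ with
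$\E|\mathbf{a}'-\mathbf{a}|^2=O(Nt)$, so the output second moment is at
least $1-O(\sqrt{Nt})$ times this maximum.  In particular
Eq.~(\ref{eq:leak2}) holds again.

Take $d=\ell$.  On each cell Bob measures the total spin $j$, and then
a direction $\hat n$ with the coherent-state measure
$(2j+1)|j,\hat n\rangle\langle j,\hat n|\,{\rm d}\hat n/4\pi$.  He
reports $Y_\Delta=r\hat n$, with $r$ drawn from $[j,j+1)$ with density
proportional to $r^2$.  Let $V$ be an isometric dilation of the whole
measurement.  The first moment of $\hat n$ is the operator
$J_\Delta/(j+1)$, so for any state $\phi$,
\begin{equation}
  \label{eq:povm}
  \sum_a\|(Y_\Delta^aV-VJ_\Delta^a)\phi\|^2
  =\langle(r-j)^2+j\rangle\le\langle j\rangle+1\,.
\end{equation}
In the output state $\langle j\rangle=O(\sqrt{K\ell})$ on each cell,
and hence
\begin{equation}
  \label{eq:j}
  \sum_\Delta(\langle j\rangle+1)/\ell=O^*(t^{1/8})\,.
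\end{equation}
We take $Z$ to be the list of the $3n$ variables
$Z_{ia}=(2/\sqrt\ell)\sum_\Delta e_i(\Delta)Y_\Delta^a$.

Under $\tau$, the multiplicity formula of~\cite{BRS03} gives spin $j$
the probability
\begin{equation}
  2^{-\ell}\binom{\ell}{\ell/2-j}\frac{(2j+1)^2}{\ell/2+j+1}\,.
\end{equation}
Given $j$, the vector $Y_\Delta$ is uniform on a shell of volume at
least $\pi(2j+1)^2$.  Also
$2^{-\ell}\binom{\ell}{\ell/2-j}\le\sqrt{2/\pi\ell}\,
e^{-2j^2/(\ell+1)}$, as one sees by applying $(1-x)/(1+x)\le e^{-2x}$
to successive ratios.  The density of $2Y_\Delta/\sqrt\ell$ at a point
$z$ is thus at most
\begin{equation}
  (2\pi)^{-3/2}\exp[-|z|^2/2+(5j+2)/\ell]\,.
\end{equation}
Write $h$ for differential entropy, $h(Z|E)=h(Z)-I(Z:E)$, and
$w_{ia}=\E Z_{ia}^2$.  Data processing for the relative entropy to
$\tau$, together with Eq.~(\ref{eq:j}), shows that the left side of
Eq.~(\ref{eq:goal}) is at least
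\begin{equation}
  \label{eq:mid}
  \tfrac12\sum_{i,a}(w_{ia}+\ln2\pi)-h(Z|E)-O^*(t^{1/8})\,.
\end{equation}

As the environment we take $L^2(\mathbb{R}^{3N})$, with joint
wavefunction proportional to $e^{-|\xi|^2/4}U(\xi)\psi$, where $\psi$
purifies $\rho$.  It contains an oscillator $E_{ia}$ for each noise
coordinate, with $q=-\xi_{ia}$ and $p=i\partial/\partial\xi_{ia}$.
Since $h(Z|E)\le\sum h(Z_{ia}|E_{ia})$, the quantity (\ref{eq:mid}) is
at least $\sum d_{ia}-O^*(t^{1/8})$, where
\begin{equation}
  d_{ia}=\tfrac12(w_{ia}+\ln2\pi)-h(Z_{ia}|E_{ia})\ge0\,.
\end{equation}
By Eq.~(\ref{eq:sum}), it remains to show that
$d_{ia}\ge F(s_i)-O^*(t^{1/16})$ for $i\le K^3$.

Fix such a mode and drop its indices.  Then $s$, $1/s$ and $1/v$ are
all $O^*(1)$, and $\langle q^2\rangle=1$.  Put $p'=p-\sqrt sZ$ and
$\hat N=q^2/4+p'^2-\frac12$.  Applying the annihilation operator
$q/2+ip'$ to the wavefunction gives
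\begin{equation}
  \langle\hat N\rangle=\E\,\|(VUG-\sqrt s\,ZVU)\psi\|^2\,.
\end{equation}
The operator in this expression equals
\begin{equation}
  VU(G-\sqrt sX)+\sqrt s\,V[U,X]+\sqrt s\,(VX-ZV)U\,,
\end{equation}
and we bound the mean squared norm of each term on $\psi$.
In the first, summing Eq.~(\ref{eq:G}) cell by cell gives
$G-\sqrt sX=\delta G+\mathbf{a}\cdot\sigma$ with
$|\mathbf{a}|^2\le t\ell^2/4$, which contributes $O^*(t^{1/6})$.
In the second, $U^\dag XU-X=\mathbf{a}\cdot\sigma$ with
$\E|\mathbf{a}|^2=O(Nt)$, which contributes $O^*(t^{1/2})$.
The third contributes $O^*(t^{1/8})$, by Eqs.~(\ref{eq:povm}) and
(\ref{eq:j}) and the Cauchy--Schwarz inequality.

Thus $\langle\hat N\rangle\le\epsilon$ for some positive
$\epsilon=O^*(t^{1/8})$.  The bound on the third term also gives
$w=O^*(1)$.  Given $Z$, the square of the mean of $p'$ is at most the
mean of $\hat N$, so $|\langle Zp'\rangle|\le\sqrt{w\epsilon}$.  Since
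$\hat N\ge0$ forces $\langle p'^2\rangle\ge\frac14$, we obtain
\begin{equation}
  \label{eq:p2}
  \langle p^2\rangle\ge\tfrac14+sw-2\sqrt{sw\epsilon}\,.
\end{equation}

The last step is the usual relative-entropy argument for Gaussian
extremality~\cite{Eis07}.  Let $\varsigma_{ZE}$ be the state in which
$Z$ is a centred Gaussian of variance $v$ and, given $Z$, the
oscillator is thermal with $\langle\hat N\rangle=\epsilon$.  Its
marginal $\varsigma_E$ is Gaussian, with variances $v_q=1+2\epsilon$
and $v_p=v_q/4+sv$.  Monotonicity of relative entropy under discarding
$Z$ reads
$h(Z|E)\le-\langle\ln\varsigma_{ZE}\rangle
+\langle\ln\varsigma_E\rangle$.  With $x=v_qv_p-\frac14$, evaluating
the two quadratic forms gives
\begin{multline}
  d\ge-\tfrac12\ln v-\frac{(1-v)w}{2v}-H(\epsilon+\epsilon^2)+H(x)\\
  +H'(x)\big[v_p(1-v_q)+v_q(\langle p^2\rangle-v_p)\big]\,.
\end{multline}
Here $x=sv+O^*(\epsilon)$, and $H'$ and $H''$ are $O^*(1)$ on
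$[sv,\infty)$.  By Eq.~(\ref{eq:p2}), the bracket is at least
$s(w-v)-O^*(\sqrt\epsilon)$.  The terms in $w$ now cancel by
Eq.~(\ref{eq:stat}), leaving $d\ge F(s)-O^*(t^{1/16})$.  This proves
Eq.~(\ref{eq:goal}).  \hfill$\Box$\medskip

The protocols above use neither shared randomness nor back
communication.  By Proposition~2, Alice and Bob can distribute
entanglement at the rate $Q(t)$ for as long as they wish, even though
their relative orientation is completely randomized every $O(1/t)$
qubits.

Several questions remain.  We have determined the exponent of the
classical loss but not its constant.  Our achievability proofs rely on
random coding, and efficient encoders with the same losses would be of
practical interest.  It is also natural to ask what happens for other
groups and for drift that is smoother than Brownian motion.

In summary, communication without a shared reference frame tolerates a
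diffusing frame, at a price per transmitted qubit of $\kappa\sqrt t$
qubits to leading order, or $\Theta(t^{2/3})$ classical bits.  No code
does better, and separable codewords cannot reach the classical
exponent.

\end{document}
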